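\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\lt}{L^2(\R)}
\newcommand{\Sw}{\mathcal S(\R)}
\newcommand{\Mo}{M^1(\R)}
\newcommand{\bg}{\mathbf g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

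\title[The generic threshold in multi-window STFT phase retrieval]{Multi-window STFT phase retrieval:\\ the generic threshold is redundancy four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No single window permits the recovery of all square-integrable functions from spectrogram samples on a lattice, whereas four specially chosen windows do so on sufficiently dense lattices. We determine, up to an additive absolute constant, how many windows are needed when the lattice is arbitrary and the windows are generic. Let $\Lambda\subseteq\R^2$ be a lattice of covolume $\nu$. If $N<4\nu$, then the map
$$
f\mapsto\big(|V_{g_1}f(\Lambda)|,\dots,|V_{g_N}f(\Lambda)|\big)
$$
fails to be injective on $\lt$ modulo a global phase for an open dense set of Schwartz windows $(g_1,\dots,g_N)$. If $N\ge4\nu+C$, where $C$ is an absolute constant, then it is injective on all of $\lt$ for a dense $G_\delta$ set of Schwartz windows. The critical redundancy for generic windows is therefore four. This is an infinite-dimensional counterpart of the $4n$ law for phase retrieval in $\C^n$.
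\end{abstract}

\maketitle

\section{Introduction}

The short-time Fourier transform (STFT) of $f\in\lt$ with window $g\in\lt$ is
$$
V_gf(x,\omega)=\int_\R f(t)\overline{g(t-x)}e^{-2\pi i\omega t}\,dt,\qquad x,\omega\in\R.
$$
In ptychography and in audio processing only the modulus of $V_gf$ is recorded, usually at the points of a lattice $\Lambda=A\Z^2$. One then wants to recover $f$ up to a constant factor of modulus one. With one window this is impossible on every lattice. Alaifari and Wellershoff \cite{AW} proved this for the Gaussian, and Grohs and Liehr \cite{GL} for all windows.

Grohs, Liehr and Rathmair \cite{GLR} discovered that several windows remove the obstruction. They showed that four suitable combinations of the first two Hermite functions determine every $f\in\lt$ on any lattice of density at least $4$. Sun and Zhou \cite{SZ} lowered the density to $2$, which is optimal for these windows on rectangular lattices. Two compactly supported windows suffice for signals without long gaps in their support \cite{CLSZ}. Another remedy is to keep one window and give up the lattice \cite{GLR2,DGLT}.

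The cost of a scheme with $N$ windows on a lattice of covolume $\nu=|\det A|$ is its \emph{redundancy} $N/\nu$, the number of samples per unit area. It equals $16$ in \cite{GLR} and $8$ in \cite{SZ}. Both results depend on function theory in Fock space, so they say nothing about other windows or about sparse lattices. In the opposite direction, the only general bound we know of is $N/\nu\ge2$. It follows from the complement property \cite{BCE,CCD} and the density theorem for Gabor systems \cite{Bekka}, applied to the two cosets of a sublattice of index two.

In finite dimensions much more is known. A generic family of $4n-4$ vectors does phase retrieval in $\C^n$ \cite{BCE,CEHV}, and $4n-O(\log n)$ vectors are necessary \cite{HMW}. This suggests the question:

\begin{quote}
\centering
{\it given a lattice, how many generic windows are needed to determine every $f\in\lt$?}
\end{quote}

The finite-dimensional arguments do not carry over. The signals have infinitely many degrees of freedom with no decay rate, and all measurement vectors are shifts of the same $N$ functions. We show that the answer is nevertheless the analogous one:

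\begin{quote}
\centering
{\it on every lattice of covolume $\nu$, the number of generic windows needed is $4\nu+O(1)$.}
\end{quote}

\subsection{Contributions}

We write $f\sim h$ if $f=\tau h$ for some $\tau\in\T=\{z\in\C:|z|=1\}$.

\begin{definition}
Let $\bg=(g_1,\dots,g_N)\in\lt^N$ and let $\Lambda$ be a lattice. A pair $(f,h)\in\lt^2$ is \emph{indistinguishable} for $\bg$ if
$$
|V_{g_j}f(\lambda)|=|V_{g_j}h(\lambda)|,\qquad \lambda\in\Lambda,\quad j=1,\dots,N.
$$
We say that $(\bg,\Lambda)$ \emph{does phase retrieval} if every indistinguishable pair satisfies $f\sim h$.
\end{definition}

Windows will be taken from the Schwartz space $\Sw$, from Feichtinger's algebra $\Mo$, or from $\lt$. The first theorem concerns redundancy below four. The case $N=1$ is covered by \cite{GL}.

\begin{theorem}\label{thm:below}
Let $\Lambda\subseteq\R^2$ be a lattice of covolume $\nu$, and let $2\le N<4\nu$. There is an open set $\mathcal O\subseteq\Mo^N$ with the following properties.
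\begin{enumerate}
\item $\mathcal O\cap\Sw^N$ is dense in $\Sw^N$.
\item Every $\bg\in\mathcal O$ has an indistinguishable pair of linearly independent functions in $\Mo$.
\end{enumerate}
In particular, the tuples $\bg$ for which $(\bg,\Lambda)$ does phase retrieval are nowhere dense in $\Sw^N$ and in $\Mo^N$.
\end{theorem}

The essential word here is \emph{open}. Compactly supported windows fail at every redundancy, because they cannot see the relative phase of two distant pieces of a signal. Theorem \ref{thm:below} says that below four the failure survives perturbation of the windows. The second theorem says that slightly above four it never does.

\begin{theorem}\label{thm:above}
There is an absolute constant $C$ with the following property. Let $\Lambda\subseteq\R^2$ be a lattice of covolume $\nu$, let $N\ge4\nu+C$, and let $\mathcal X$ be one of $\Sw$, $\Mo$, $\lt$. Then the tuples $\bg\in\mathcal X^N$ for which $(\bg,\Lambda)$ does phase retrieval form a dense $G_\delta$ subset of $\mathcal X^N$.
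\end{theorem}

No condition is placed on the signals beyond square-integrability, and none on the shape or the arithmetic of the lattice. Together the two theorems locate the threshold.

\begin{corollary}\label{cor:threshold}
Let $N_*(\Lambda)$ be the least $N$ such that $(\bg,\Lambda)$ does phase retrieval for a residual set of $\bg\in\Sw^N$. Then
$$
4\nu\le N_*(\Lambda)<4\nu+C+1 .
$$
In particular, the critical redundancy $N_*(\Lambda)/\nu$ is at least $4$ on every lattice, and it tends to $4$ as $\nu\to\infty$.
\end{corollary}

For example, three generic Schwartz windows do not suffice on $\Z^2$, and two generic Schwartz windows do not suffice on any lattice of density less than $2$.

\begin{remark}
Our proof gives $C=10^{11}$. We have not optimized this value, and Theorem \ref{thm:above} does not replace the explicit constructions of \cite{GLR,SZ} when $N$ is small. Theorem \ref{thm:below} is a statement about generic windows. We do not decide whether exceptional windows can do phase retrieval in the range $2\nu\le N<4\nu$, and we do not prove nowhere density in the topology of $\lt^N$.
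\end{remark}

The two proofs are independent. For Theorem \ref{thm:below} we start from compactly supported windows and two interlaced trains of point masses. Exactly below redundancy four there is room for the linearized equations at this pair to be surjective. We then damp the pair by a slowly decaying weight and correct it with the contraction principle. The weight is built by the iteration of Rubio de Francia \cite{RdF}.

For Theorem \ref{thm:above} we count dimensions of incidence sets, as in \cite{BCE,CEHV}. A direct count fails, because any finite set of samples depends on distant parts of the signal. We therefore perturb the windows by shifts of a single function. The perturbation sees only one scalar array of coefficients of each signal, and the number of free parameters in such an array is bounded by the rank of a Toeplitz matrix. This bound uses the description of tangent spaces familiar from catalecticant varieties \cite{IK}, together with leading terms as in the theory of Gr\"obner bases. The count then shows that, for an indistinguishable pair, the ranks must grow from one scale to the next faster than the sizes of the matrices. After finitely many scales this is impossible.

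\subsection{Terminology and notation}

We write $\pi(x,\omega)g(t)=e^{2\pi i\omega t}g(t-x)$, so that $V_gf(z)=\langle f,\pi(z)g\rangle$. The inner product is linear in its first argument. We put $[N]=\{1,\dots,N\}$, and $|E|$ is the cardinality of a finite set $E$. The space $\Mo$ consists of all $f$ with $V_\varphi f\in L^1(\R^2)$, where $\varphi$ is a fixed non-zero Schwartz function. The embeddings $\Sw\subseteq\Mo\subseteq\lt$ are continuous with dense range.

\subsection{Outline}

Section \ref{sec:prelim} contains standard reductions. Theorem \ref{thm:below} is proved in Section \ref{sec:below}. Section \ref{sec:toeplitz} establishes three lemmas on twisted Toeplitz matrices, which are used in Section \ref{sec:above} to prove Theorem \ref{thm:above}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Normalization of the lattice}

Every lattice of covolume $\nu$ has the form $S(\nu\Z\times\Z)$ with $S\in\mathrm{SL}_2(\R)$. The metaplectic operator $\mu$ associated with $S$ is unitary, is an automorphism of $\Sw$ and of $\Mo$, and satisfies $|V_{\mu g}\mu f(Sz)|=|V_gf(z)|$; see \cite[Chapters 9 and 12]{Gro}. We may therefore assume throughout that
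$$
\Lambda=\nu\Z\times\Z .
$$
For $\varphi\in\Sw$, the map $f\mapsto V_\varphi f|_\Lambda$ is bounded from $\lt$ to $\ell^2(\Lambda)$ and from $\Mo$ to $\ell^1(\Lambda)$ \cite[Section 12.2]{Gro}.

\subsection{Compactness and dimension}

\begin{lemma}\label{lem:open}
Let $\cK\subseteq\lt^2$ be weakly compact. The set of $\bg\in\lt^N$ for which $\cK$ contains no indistinguishable pair is open.
\end{lemma}

\begin{proof}
Let $\bg^{(k)}\to\bg$ in norm, and let $(f_k,h_k)\in\cK$ be indistinguishable for $\bg^{(k)}$. A subsequence converges weakly to some $(f,h)\in\cK$. Each sample converges along this subsequence, so $(f,h)$ is indistinguishable for $\bg$.
\end{proof}

We use the following facts on semialgebraic sets \cite[Chapter 2]{BCR}. A set defined by a first-order formula in real polynomial inequalities is semialgebraic, and it is a finite union of smooth submanifolds. Projections do not increase its dimension. If its projection has dimension at most $d_1$ and all fibers have dimension at most $d_2$, then it has dimension at most $d_1+d_2$. A semialgebraic set of positive codimension is nowhere dense. For these sets, dimension and codimension are always real. For complex vector spaces, $\dim$ denotes the complex dimension.

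\section{Non-uniqueness below redundancy four}\label{sec:below}

In this section $2\le N<4\nu$. For $L\in\N$ we put
$$
K=2L+1,\qquad J=(-\nu K/2,\nu K/2),\qquad\mathcal R=[N]\times\{-L,\dots,L\}.
$$

\subsection{Regular windows}

Let $\bg,\tilde\bg$ be $N$-tuples of functions vanishing outside $J$, and let $s\in\R$. We define a matrix $\cM_s(\bg,\tilde\bg)$ with rows indexed by $(j,n)\in\mathcal R$ and columns indexed by the pairs $(\pm,t)$ with $t\in\pm s+\Z$. Its entries in row $(j,n)$ are
\begin{align*}
&\tilde g_j(-\nu n)\,g_j(t-\nu n)\quad\text{in column }(+,t),\\
&g_j(-\nu n)\,\tilde g_j(t-\nu n)\quad\text{in column }(-,t).
\end{align*}
It depends only on $s$ modulo $1$, and only columns with $|t|<\nu K$ can be non-zero. So there are $NK$ rows and about $4\nu K$ relevant columns. This is where the number four enters.

\begin{definition}
A tuple $\bg\in C_c^\infty(\R)^N$ is \emph{regular} if, for some $L$, it vanishes outside $J$ and the rows of $\cM_s(\bg,\overline\bg)$ are linearly independent for every $s\in\R$.
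\end{definition}

We first treat one value of $s$ at a time and allow $\tilde\bg$ to be unrelated to $\bg$.

\begin{lemma}\label{lem:example}
If $L$ is large enough in terms of $N$ and $\nu$, then for every $s\in\R$ there are $\bg,\tilde\bg$, vanishing outside $J$, such that the rows of $\cM_s(\bg,\tilde\bg)$ are linearly independent.
\end{lemma}

\begin{proof}
Call $g_j(-\nu n)$ and $\tilde g_j(-\nu n)$ the \emph{factors}, and call the column $(\pm,t)$ \emph{tied} if $t\in\nu\Z$. In an untied column, the points $t-\nu n$ lie outside $\nu\Z$.

\textbf{Case a) $\nu$ is irrational.} There is at most one tied column of each sign. Set all factors equal to $1$. For a fixed sign, different pairs $(n,t)$ give different points $t-\nu n$. Hence the entries in untied columns with $t-\nu n\in J$ can be prescribed independently. It suffices to assign to each row $(j,n)$ its own untied column with $t-\nu n\in J$.

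Fix $\beta$ with $1/2<\beta<2\nu/N$. Number the rows by $\rho=0,\dots,NK-1$ so that $n=-L+\lfloor\rho/N\rfloor$. Give row $\rho$ the sign $(-1)^\rho$ and the first column of that sign with $t\ge\beta(\rho-NL)$. Increase $t$ by one if it lies at or beyond the tied column of that sign. The resulting columns are untied, and they are distinct because $2\beta>1$. Moreover
$$
|t-\nu n|\le|\beta N-\nu|\,L+\beta N+2 .
$$
Since $|\beta N-\nu|<\nu$, the right-hand side is at most $\nu L$ for large $L$.

\textbf{Case b) $\nu=1$ and $s\in\Z$.} Here $N\le3$, and it is enough to treat $N=3$. On $J\cap\Z$ take
$$
g_1=\mathbf 1_{\{-L\}},\quad g_2=\mathbf 1_{\{L\}},\quad\tilde g_3=\mathbf 1_{\{0\}},\quad\tilde g_1=\tilde g_2=g_3=1 .
$$
Consider a linear relation among the rows. Column $(-,2L)$ meets only row $(1,L)$, and column $(-,-2L)$ meets only row $(2,-L)$, so these two rows do not occur. The remaining rows with $j\in\{1,2\}$ vanish in all columns of sign $-$. On these columns the rows with $j=3$ are distinct unit vectors, so they do not occur either. The rows that are left are the unit vectors at $(+,n-L)$ for $n<L$ and at $(+,n+L)$ for $n>-L$. These are distinct, so the relation is trivial.

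\textbf{Case c) $\nu=a/b$ in lowest terms, and case b) does not apply.} We have $Nb\le4a-1$. Split the rows into $Nb$ \emph{classes} according to $j$ and the residue of $n$ modulo $b$. Split the columns into $2a$ \emph{strands} according to the sign and the residue of $t$ modulo $a$. For a given class and strand, the points $t-\nu n$ lie in a single coset of $a\Z$. For fixed $j$ and fixed sign, different choices of class and strand give different cosets, because $\nu(n-n')\in\Z$ forces $n\equiv n'\pmod b$.

A strand is either entirely tied or entirely untied, and at most one strand of each sign is tied. If $a=1$, then $N\ge2$ forces $\nu=1$, so $s\notin\Z$ and no strand is tied. In every case we can therefore fix an untied strand $\Omega$.

Assign the classes to strands, at most one to $\Omega$ and at most two to each other strand. For each class mark one point $d$ in the coset determined by the class and its strand. For a class assigned to $\Omega$ choose $|d|\le a$. On any other strand choose $d\in[-\nu L,-\nu L+a]$ for the first class and $d\in[\nu L-a,\nu L]$ for the second. Set $g_j(d)=1$ if the strand has sign $+$, set $\tilde g_j(d)=1$ if it has sign $-$, and let all other values be zero for now. The \emph{pivot} of row $(j,n)$ is the column $t=\nu n+d$ in its strand.

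Call a row \emph{inner} if $|n|<L-2b$, and \emph{outer} otherwise. There are $k_0=2N(2b+1)$ outer rows. Inner rows have distinct pivots. Both factors of an inner row are zero, since a marked point in $\nu\Z$ does not belong to $\Omega$ and hence satisfies $|d|\ge\nu(L-b)$. For each inner row now set $\tilde g_j(-\nu n)=\eps$ if its strand has sign $+$, and $g_j(-\nu n)=\eps$ otherwise. After division by $\eps$, this row tends to the unit vector at its pivot as $\eps\to0$. So the inner rows are independent for small $\eps>0$. By a further small change of the values on $J\cap\nu\Z$, we make all factors non-zero and keep the inner rows independent.

Let $\cM$ be the resulting matrix and $\mathcal N$ its left kernel. Then $\dim\mathcal N\le k_0$, and every non-zero $\xi\in\mathcal N$ is non-zero at some outer row. Let $U$ be the set of columns of $\Omega$ with $|t|>\nu L+a$. These columns of $\cM$ vanish.

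Now vary the values at points of $J$ in the cosets belonging to $\Omega$, by an amount $\tau\dot g$. None of these values is a factor, so $\cM$ becomes $\cM+\tau\dot\cM$ with $\dot\cM$ linear in $\dot g$. We claim that for each non-zero $\xi\in\mathcal N$ the linear map $\dot g\mapsto\xi^T\dot\cM|_U$ has rank at least $L/b-4$. By symmetry we may suppose that $\xi$ is non-zero at a row with $n\ge L-2b$. Let $n^*$ be the largest $n$ in the class of this row at which $\xi$ is non-zero, and let $\dot g$ be supported on the coset of this class. For each column of $\Omega$ with $\nu L+a<t\le\nu(2L-2b)$ we have $t-\nu n^*\in J$. The entry of $\xi^T\dot\cM$ in this column is a non-zero multiple of $\dot g(t-\nu n^*)$ plus a combination of values further to the right. These entries are thus linearly independent forms in $\dot g$, and there are at least $L/b-4$ of them. This proves the claim.

Let $L/b-4\ge k_0$. The projectivization of $\mathcal N$ has complex dimension less than $k_0$. By counting dimensions, there is $\dot g$ such that $\xi^T\dot\cM|_U\ne0$ for all non-zero $\xi\in\mathcal N$. Divide the columns $U$ of $\cM+\tau\dot\cM$ by $\tau$ and let $\tau\to0$. The limit has trivial left kernel, and hence so does $\cM+\tau\dot\cM$ for small $\tau\ne0$.
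\end{proof}

\begin{proposition}\label{prop:regular}
The regular tuples are dense in $\Sw^N$.
\end{proposition}

\begin{proof}
Let $\bg^0\in C_c^\infty(\R)^N$. Choose $L$ so large that $\bg^0$ vanishes outside $J$ and Lemma \ref{lem:example} applies. The matrix $\cM_s$ involves only values on the sets
$$
T_0=J\cap\nu\Z,\qquad T_\pm(s)=J\cap\{\pm s+k-\nu n:k\in\Z,\ |n|\le L\},
$$
whose cardinalities are bounded in $s$. Let $\chi$ be a smooth function that is positive on $J$ and zero elsewhere. Consider $\bg=\bg^0+\chi\mathbf q$, where $\mathbf q$ is an $N$-tuple of polynomials of degree at most $D$. We fix $D$ so large that, for every $s$, the values of $\bg$ on $T_0\cup T_+(s)\cup T_-(s)$ can be prescribed freely. It suffices to show that $\bg$ is regular for almost every $\mathbf q$.

For fixed $s$, Lemma \ref{lem:example} provides a maximal minor of $\cM_s(\bg,\tilde\bg)$ that is a non-zero polynomial in the values of $\bg$ and $\tilde\bg$. It remains non-zero after the substitution $\tilde\bg=\overline\bg$. Thus almost every $\mathbf q$ works for this $s$. We apply this to the finitely many $s\in[0,1]$ at which two of the three sets meet, or some point $\pm s+k-\nu n$ with $|n|\le L$ lies on $\partial J$.

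Let $I$ be an open interval between consecutive such values of $s$. On $I$ the three sets are disjoint and the pattern of the matrix is constant. Hence one minor equals $\Delta(\alpha,\overline\alpha,\zeta)$ for all $s\in I$, where $\Delta$ is a fixed non-zero polynomial and
$$
\alpha=\bg|_{T_0},\qquad\zeta=\big(\bg|_{T_+(s)},\overline\bg|_{T_-(s)}\big).
$$
The vector $\alpha$ does not depend on $s$, and $\Delta(\alpha,\overline\alpha,\cdot)\not\equiv0$ for almost every $\mathbf q$. Since $\Delta$ is holomorphic in $\zeta$, the set
$$
\{(\alpha,\zeta):\Delta(\alpha,\overline\alpha,\cdot)\not\equiv0,\ \Delta(\alpha,\overline\alpha,\zeta)=0\}
$$
is semialgebraic of codimension at least $2$. The map $(\mathbf q,s)\mapsto(\alpha,\zeta)$ is a submersion. So the preimage of this set is a finite union of submanifolds of codimension at least $2$. As $s$ has only one dimension, its projection to the $\mathbf q$ variable is a null set.
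\end{proof}

\subsection{The linearized equations}

Fix a regular tuple $\bg$. For $r=(j,n)\in\mathcal R$ write
$$
g_r(t)=g_j(t-\nu n),\qquad\alpha_r=\overline{g_r(0)} .
$$
Regularity implies $\alpha_r\ne0$. Each $g_r$ is supported in $I_0=[-\nu K+\nu/2,\nu K-\nu/2]$.

\begin{lemma}\label{lem:dual}
There are smooth functions $\phi_r$, $r\in\mathcal R$, supported in $I_0$, such that
$$
\re\big(\overline{\alpha_r}\,\langle\phi_{r'},\pi(0,m)g_r\rangle\big)=\delta_{rr'}\delta_{m0},\qquad r,r'\in\mathcal R,\ m\in\Z .
$$
\end{lemma}

\begin{proof}
Put $G_r=\overline{\alpha_rg_r}$. The Gram matrix of the conjugated rows of $\cM_s(\bg,\overline\bg)$ is
$$
\Gamma_{rr'}(s)=\sum_{t\in s+\Z}G_r(t)\overline{G_{r'}(t)}+\sum_{t\in-s+\Z}\overline{G_r(t)}G_{r'}(t).
$$
It is smooth, $1$-periodic and invertible, and $\Gamma(-s)=\overline{\Gamma(s)}$. Define
$$
\phi_{r'}(t)=2\sum_{\rho\in\mathcal R}\overline{G_\rho(t)}\,\big(\Gamma(t)^{-1}\big)_{\rho r'} .
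$$
The quantity in the statement is the $m$-th Fourier coefficient of the periodic function
$$
\frac12\sum_{t\in s+\Z}\phi_{r'}(t)G_r(t)+\frac12\sum_{t\in-s+\Z}\overline{\phi_{r'}(t)G_r(t)}=\big(\Gamma(s)\Gamma(s)^{-1}\big)_{rr'}=\delta_{rr'} .\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:below}}

By Proposition \ref{prop:regular}, it suffices to show that each regular $\bg$ has a neighborhood in $\Mo^N$ on which assertion (2) holds. Let $\bg'=\bg+\boldsymbol\psi$, and define $g_r'$ and $\psi_r$ in the same way as $g_r$. Constants $C_1,C_2,\dots$ below depend only on $\bg$ and $\nu$.

For $z=(z_1,z_2)\in\Z^2$ put $U_z=\pi(\nu Kz_1,0)\pi(0,z_2)$. Up to unimodular factors, the vectors $U_zg_r'$ with $z\in\Z^2$ and $r\in\mathcal R$ are exactly the vectors $\pi(\lambda)g_j'$ with $\lambda\in\Lambda$ and $j\in[N]$. Fix a smooth function $\varphi$ with $\varphi(0)=1$, supported in $|t|<\min(\nu,1)/2$. Comparing supports gives
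\begin{equation}\label{eq:supports}
\begin{aligned}
\langle U_{z'}\varphi,U_zg_r\rangle&=0\quad\text{if }z_1'\ne z_1,\\
\langle U_{z'}\phi_{r'},U_zg_r\rangle&=0\quad\text{if }|z_1'-z_1|\ge2 .
\end{aligned}
\end{equation}
The remaining inner products of this type decay rapidly in $z-z'$. By Poisson summation,
\begin{equation}\label{eq:poisson}
\sum_{z'\in\Z^2}\langle U_{z'}\varphi,U_zg_r\rangle=\alpha_r .
\end{equation}

\textbf{Step a) A weight.} Let $0<\eps<1$. There is a sequence $k\ge0$ on $\Z^2$ with $\|k\|_1\le C_1\max_j\|\psi_j\|_{M^1}$ such that
$$
|\langle U_{z'}\phi,U_z\psi_r\rangle|\le k(z-z')
$$
for all $r$ and all $\phi\in\{\varphi\}\cup\{\phi_{r'}:r'\in\mathcal R\}$. Assume that $\boldsymbol\psi$ is so small that $\|k\|_1<\eps$. Define
$$
w_0(z)=(1+\eps|z|)^{-3},\qquad w=\sum_{l\ge0}(k/\eps)^{*l}*w_0 .
$$
Then $w$ is positive and summable. The inequality $w_0(z')\le(1+\eps|z-z'|)^3w_0(z)$ is preserved under convolution with non-negative sequences. Consequently
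\begin{equation}\label{eq:weight}
k*w\le\eps w,\qquad\left|\frac{w(z')}{w(z)}-1\right|\le\eps(1+|z-z'|)^3 .
\end{equation}

\textbf{Step b) The ansatz.} Let $y\in\ell^\infty(\Z^2\times\mathcal R)$ be real-valued. For $e\in\{0,1\}$ define
$$
u_e=\sum_{z_1\equiv e}w(z)\,U_z\varphi+\sum_{z_1\not\equiv e}\ \sum_{r\in\mathcal R}w(z)\,y_r(z)\,U_z\phi_r ,
$$
where the congruences are modulo $2$. Both series converge absolutely in $\Mo$. For $z$ with $z_1\equiv e$ put
$$
X_r(z)=\frac{\langle u_e,U_zg_r'\rangle}{w(z)},\qquad Y_r(z)=\frac{\langle u_{1-e},U_zg_r'\rangle}{w(z)} .
$$
These are affine functions of $y$, say $X=X^0+X^1y$ and $Y=Y^0+Y^1y$. By \eqref{eq:supports}, the contribution of the unperturbed windows to $Y$ is
$$
(\mathcal Ly)_r(z)=\sum_{z_1'=z_1}\ \sum_{r'\in\mathcal R}\frac{w(z')}{w(z)}\,y_{r'}(z')\,\langle U_{z'}\phi_{r'},U_zg_r\rangle .
$$
Since $y$ is real, Lemma \ref{lem:dual} gives $\re(\overline\alpha\,\mathcal Ly)=y$. From \eqref{eq:supports}, \eqref{eq:poisson} and \eqref{eq:weight} we obtain, in the supremum norm and its operator norm,
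$$
\|X^0-\alpha\|+\|Y^0\|+\|Y^1-\mathcal L\|\le C_2\eps,\qquad\|X^1\|+\|\mathcal L\|\le C_2 .
$$

\textbf{Step c) The fixed point.} The equation $\re(\overline XY)=0$ is equivalent to
$$
y=\Psi(y):=-\re\big(\overline{(X-\alpha)}\,Y\big)-\re\big(\overline\alpha\,(Y-\mathcal Ly)\big).
$$
On the ball $\|y\|\le\sqrt\eps$ we have $\|X-\alpha\|+\|Y\|\le C_3\sqrt\eps$. Hence on this ball $\Psi$ is bounded by $C_4\eps$ and has Lipschitz constant at most $C_4\sqrt\eps$. For $\eps$ small enough in terms of $\bg$, the map $\Psi$ is a contraction of the ball, and $|X_r(z)|>|Y_r(z)|$ for all $z$ and $r$.

Let $y$ be the fixed point, and put $f=u_0+u_1$ and $h=u_0-u_1$. Then
$$
|\langle f,U_zg_r'\rangle|^2-|\langle h,U_zg_r'\rangle|^2=4w(z)^2\re\big(\overline{X_r(z)}Y_r(z)\big)=0 ,
$$
so $(f,h)$ is indistinguishable for $\bg'$. The samples of $u_0$ are strictly larger in modulus than those of $u_1$ when $z_1$ is even, and strictly smaller when $z_1$ is odd. Therefore $u_0,u_1$ are linearly independent, and so are $f,h$.\qed

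\section{Twisted Toeplitz matrices}\label{sec:toeplitz}

For $n\in\Z^2$ write $\pi_n=\pi(\nu n_1,n_2)$. Then $\pi_n\pi_k=\sigma(n,k)\pi_{n+k}$ with $\sigma(n,k)\in\T$. Let $\cA$ be the algebra with basis $(e_n)_{n\in\Z^2}$ and product $e_ne_k=\sigma(n,k)e_{n+k}$. It acts on $\lt$ through $e_n\mapsto\pi_n$. We identify an array $x:\Z^2\to\C$ with the linear functional on $\cA$ given by $x(e_n)=x(n)$. For $R\in\N$ put
$$
Q_R=\{0,\dots,R-1\}^2,\qquad D_R=Q_R-Q_R,\qquad\cA_R=\operatorname{span}\{e_{-k}:k\in Q_R\},
$$
and
$$
r_R(x)=\operatorname{rank}\big(x(e_ne_{-k})\big)_{n,k\in Q_R}.
$$
This rank depends only on $x|_{D_R}$. It is non-decreasing in $R$, and it is subadditive and lower semicontinuous in $x$.

We order $\Z^2$ by declaring $n\prec n'$ if $n_1+n_2<n_1'+n_2'$, or if these sums agree and $n_1<n_1'$. This total order is translation invariant. The \emph{leading index} of a non-zero element of $\cA$ is the largest index in its support. Leading indices add under multiplication. The symbol $\le$ between points of $\Z^2$ refers to the coordinatewise order.

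\begin{lemma}\label{lem:lower}
If $x\in\ell^2(\Z^2)$ is non-zero, then $r_R(x)\ge R^2|x(0)|^2/\|x\|_2^2$.
\end{lemma}

\begin{proof}
All $R^2$ diagonal entries have modulus $|x(0)|$, so the trace norm is at least $R^2|x(0)|$. The Hilbert--Schmidt norm is at most $R\|x\|_2$. The trace norm is at most $\sqrt{r_R(x)}$ times the Hilbert--Schmidt norm.
\end{proof}

The next lemma says that arrays of small rank have few parameters.

\begin{lemma}\label{lem:dimension}
The set $\{x\in\C^{D_R}:r_R(x)=t\}$ has real dimension at most $1024\,t$.
\end{lemma}

\begin{proof}
Let $x$ be a point of a smooth submanifold contained in this set, and let $\dot x$ be a tangent vector at $x$. Let $a=\sum a_ne_n$ and $c=\sum c_ke_{-k}$ correspond to vectors in the left and right kernel of the matrix of $x$. Along a curve of matrices of constant rank, $c$ extends to a smooth curve of kernel vectors. Differentiating and multiplying by $a$ gives
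\begin{equation}\label{eq:tangent}
\dot x(ac)=0 .
\end{equation}
Both kernels have codimension $t$. So there are sets $E_1,E_2\subseteq Q_R$ of cardinality $t$ such that each $n\in Q_R\setminus E_1$ is the leading index of some $a$, and $-k$ is the leading index of some $c$ for each $k\in Q_R\setminus E_2$.

Call $m\in D_R$ \emph{free} if it is not of the form $n-k$ with such $n$ and $k$. If $m$ is not free, then \eqref{eq:tangent} expresses $\dot x(m)$ through values at smaller indices. It is therefore enough to show that there are at most $512\,t$ free points.

If $m$ is free, then $E_1$ contains at least half of the rectangle $Q_R\cap(Q_R+m)$, or $E_2$ contains at least half of the rectangle $Q_R\cap(Q_R-m)$. Each of these rectangles determines $m$ and contains a corner of $Q_R$. Fix a corner and a set $E$ of cardinality $t$. We apply Hardy's inequality
$$
\sum_{n\ge1}\Big(\frac1n\sum_{i=1}^nv_i\Big)^2\le4\sum_{i\ge1}v_i^2
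$$
to $\mathbf 1_E$ in each of the two variables. It shows that the squared densities of $E$ in the rectangles at this corner sum to at most $16\,t$. So at most $64\,t$ of these rectangles have density at least $1/2$. There are four corners and two sets, which gives $512\,t$.
\end{proof}

Conversely, large rank gives many independent rows. We need them to fill whole squares, and we need the freedom to translate these squares. An \emph{$\ell$-square} is a translate of $Q_\ell$ in $\Z^2$. From now on we write
$$
R'=20R,\qquad\Pi=\{2R,\dots,18R-1\}^2 .
$$

\begin{lemma}\label{lem:squares}
Let $q\in\{1,2\}$, let $\ell\le R$, and let $x_1,\dots,x_q\in\C^{D_{R'}}$. There are a family $\cF$ of disjoint $\ell$-squares in $Q_{2R}$ and proper subspaces $L_B\subsetneq\C^q$, $B\in\cF$, with the following properties.
\begin{enumerate}
\item $\ell^2|\cF|\ge\frac1q\max_ir_R(x_i)-4\ell R$.
\item Let $\mu\in\Pi$, and let $\beta_n\in\C^q$, for $n\in\mu+\bigcup\cF$, be vectors, not all zero, such that
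\begin{equation}\label{eq:relation}
\sum_n\sum_{i=1}^q\beta_{n,i}\,x_i(e_nc)=0
\end{equation}
for all $c\in\cA_{R'}$. If $n^*$ is the largest index with $\beta_{n^*}\ne0$, and $n^*\in\mu+B$, then $\beta_{n^*}\in L_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=\{m\in\N_0^2:m_1+m_2\le2R-2\}$. This set contains $Q_R$ and is an initial segment of $(\N_0^2,\prec)$. For $m\in T$, consider the families $(\beta_n)$ supported in $\{n\in\N_0^2:n\preceq m\}$ that satisfy \eqref{eq:relation} for all $c$ in the smaller space $\cA_R$. Let $L_m\subseteq\C^q$ be the space of their coefficients $\beta_m$. The functionals $c\mapsto x_i(e_nc)$ on $\cA_R$, with $n\in T$ and $i\le q$, span a space of dimension $\sum_{m\in T}(q-\dim L_m)$. This dimension is at least $\max_ir_R(x_i)$. Hence
$$
\Sigma=\{m\in T:L_m\ne\C^q\}\quad\text{satisfies}\quad|\Sigma|\ge\tfrac1q\max_ir_R(x_i).
$$

Let $\cF$ consist of the squares $B=\ell b+Q_\ell$, $b\in\N_0^2$, for which there is $m(B)\in\Sigma$ with $n\le m(B)$ for all $n\in B$. Put $L_B=L_{m(B)}$. If both coordinates of $m\in\Sigma$ are at least $\ell$, then $m-(\ell,\ell)\in\bigcup\cF$. At most $4\ell R$ points of $\Sigma$ have a coordinate less than $\ell$. This proves (1).

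For (2), let $d=m(B)-n^*$. Then $-\mu\le d\le0$, so $e_d\cA_R\subseteq\cA_{R'}$. Evaluating \eqref{eq:relation} at $e_dc$ gives
$$
\sum_n\sum_{i=1}^q\sigma(n,d)\,\beta_{n,i}\,x_i(e_{n+d}\,c)=0,\qquad c\in\cA_R .
$$
All indices $n+d$ that occur lie in $\N_0^2$, and the largest is $m(B)$. Thus $\beta_{n^*}\in L_{m(B)}$.
\end{proof}

\section{Uniqueness above redundancy four}\label{sec:above}

Throughout this section $\delta=2^{35}$.

\subsection{Local constraints}

Fix $\ell\in\N$. For every $\ell$-square $B$, fix a complex subspace $V_B\subseteq\C^{B\times[N]}$ with
\begin{equation}\label{eq:VB}
4\dim V_B\le(N-2\delta)\,\ell^2 .
\end{equation}
Later $V_B$ will contain all samples on $B$ taken with the unperturbed windows. Let $R\ge\ell$. For an array $w\in\C^{D_{R'}}$, a tuple $c=(c_1,\dots,c_N)\in\cA_{R'}^N$ and an $\ell$-square $B\subseteq Q_{R'}$, put
$$
\xi_B(w,c)=\big(w(e_nc_j)\big)_{(n,j)\in B\times[N]} .
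$$

\begin{definition}
Let $x,y,w\in\C^{D_{R'}}$ and $c\in\cA_{R'}^N$.
\begin{enumerate}
\item The triple $(x,y,c)$ is \emph{admissible} if for every $\ell$-square $B\subseteq Q_{R'}$ there are $\eta,\eta'\in V_B$ such that, entry by entry,
$$
|\eta+\xi_B(x,c)|=|\eta'+\xi_B(y,c)| .
$$
\item A square $B$ is \emph{null} for $(w,c)$ if there is $Z\subseteq B\times[N]$ with
$$
\xi_B(w,c)|_Z\in V_B|_Z\quad\text{and}\quad\dim V_B|_Z\le|Z|-\delta\ell^2 .
$$
\item The pair $(w,c)$ is \emph{degenerate} if $\mu+Q_\ell$ is null for at least half of all $\mu\in\Pi$.
\end{enumerate}
\end{definition}

All three conditions are semialgebraic. For $b\in Q_{2R}$ we have $|\Pi\setminus(\Pi+b)|\le|\Pi|/4$. This gives the following observation.

\begin{quote}
$(\ast)$ Let $B\subseteq Q_{2R}$ be an $\ell$-square. If $(w,c)$ is degenerate, then $\mu+B$ is null for at least a quarter of all $\mu\in\Pi$. Otherwise $\mu+B$ is not null for at least a quarter of all $\mu\in\Pi$.
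\end{quote}

For a pair of arrays we use the two ranks
$$
s_R(x,y)=\min_{\omega\in\T}r_R(x-\omega y),\qquad t_R(x,y)=r_R(x)+r_R(y).
$$
Both are non-decreasing in $R$ and lower semicontinuous in $(x,y)$. For $s_R$ this uses the compactness of $\T$. Clearly $s_R\le t_R$.

\begin{lemma}\label{lem:degenerate}
Fix $w$ with $r_R(w)\ge32\ell R$. The set of $c\in\cA_{R'}^N$ for which $(w,c)$ is degenerate has codimension at least $\delta\,r_R(w)/4$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:squares} with $q=1$. Then $\ell^2|\cF|\ge r_R(w)/2$, and every $L_B$ is zero. So for each $\mu\in\Pi$ the linear map $c\mapsto(\xi_{\mu+B}(w,c))_{B\in\cF}$ is surjective.

If $(w,c)$ is degenerate, then by $(\ast)$ and averaging there are $\mu\in\Pi$ and $\cF'\subseteq\cF$, with $|\cF'|\ge|\cF|/4$, such that $\mu+B$ is null for all $B\in\cF'$. Each null square confines the corresponding vector $\xi_{\mu+B}$ to a finite union of subspaces of real codimension at least $2\delta\ell^2$. For fixed $\mu$ and $\cF'$ the codimension is therefore at least $2\delta\ell^2|\cF'|\ge\delta\,r_R(w)/4$. There are only finitely many choices of $\mu$ and $\cF'$.
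\end{proof}

The next lemma is the count in which the number four appears on this side. Each sample imposes one real equation, while the two local unknowns $\eta,\eta'$ have $4\dim V_B$ real parameters.

\begin{lemma}\label{lem:nondegenerate}
Fix $x,y$ with $t_R(x,y)\ge32\ell R$. Let $\mathcal C$ be the set of $c\in\cA_{R'}^N$ such that $(x,y,c)$ is admissible and $(x-\omega y,c)$ is degenerate for no $\omega\in\T$. Then $\mathcal C$ has codimension at least $\delta\,t_R(x,y)/32$.
\end{lemma}

\begin{proof}
\textbf{Step a) Choice of the equations.} Apply Lemma \ref{lem:squares} to $(x,y)$. Then $\ell^2|\cF|\ge t_R/4-4\ell R\ge t_R/8$. For each $B\in\cF$ choose a line $\C(\alpha_B,\beta_B)$ containing $L_B$. Call $B$ \emph{isotropic} if $|\alpha_B|=|\beta_B|$. In that case we normalize $(\alpha_B,\beta_B)=(1,-\omega_B)$ with $\omega_B\in\T$. These choices do not depend on $c$.

Let $c\in\mathcal C$. By $(\ast)$ and averaging there are $\mu\in\Pi$ and $\cF'\subseteq\cF$, with $|\cF'|\ge|\cF|/4$, such that for every isotropic $B\in\cF'$ the square $\mu+B$ is not null for $(x-\omega_By,c)$. There are finitely many choices, so we may fix $\mu$ and $\cF'$ and restrict to the $c\in\mathcal C$ with this property. Put $E=\mu+\bigcup\cF'$. Then $|E|\ge t_R/32$.

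\textbf{Step b) Triangular coordinates.} Consider the complex vector space
$$
\mathcal Y=\prod_{B\in\cF'}\big(V_{\mu+B}\times V_{\mu+B}\big)\times\cA_{R'}^N ,
$$
and write its points as $(\eta,\eta',c)$. For $n\in\mu+B$ with $B\in\cF'$, and for $j\in[N]$, define linear forms on $\mathcal Y$ by
$$
F_{nj}=\eta_{nj}+x(e_nc_j),\qquad H_{nj}=\eta'_{nj}+y(e_nc_j),\qquad b_{nj}=\alpha_BF_{nj}+\beta_BH_{nj}.
$$
Let $a_{nj}$ be a second combination of $F_{nj}$ and $H_{nj}$ whose coefficient vector is not a multiple of $(\alpha_B,\beta_B)$. In the isotropic case we take $a_{nj}=F_{nj}+\omega_BH_{nj}$.

We list linear forms on $\mathcal Y$ as follows. First comes a basis of the forms depending only on $(\eta,\eta')$. Next come the pairs $b_{nj},a_{nj}$, in this order, for $(n,j)\in E\times[N]$ with $n$ increasing. Last comes any basis of the dual of $\mathcal Y$. Deleting each form that is a combination of its predecessors leaves an ordered system of coordinates.

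No $a_{nj}$ is deleted. Otherwise, setting $\eta=\eta'=0$ and $c_{j'}=0$ for $j'\ne j$, we would obtain a relation \eqref{eq:relation} whose top coefficient is not in $\C(\alpha_B,\beta_B)$. This contradicts Lemma \ref{lem:squares}. So $a_{nj}$ is a coordinate, and $b_{nj}$ is a function of the coordinates preceding it.

\textbf{Step c) The count.} Each $c$ under consideration is the projection of a point of $\mathcal Y$ at which $|F_{nj}|=|H_{nj}|$ for all $(n,j)\in E\times[N]$. At such a point let $Z$ be the set of $(n,j)$ that belong to an isotropic square and satisfy $b_{nj}=0$. Let $Z_B$ be the part of $Z$ over $\mu+B$. The equations $b_{nj}=0$ give
$$
\xi_{\mu+B}(x-\omega_By,c)|_{Z_B}\in V_{\mu+B}|_{Z_B}.
$$
Since $\mu+B$ is not null, $\dim V_{\mu+B}|_{Z_B}>|Z_B|-\delta\ell^2$. Let $z$ be the rank of the forms $b_{nj}$, $(n,j)\in Z$. Restricting these forms to $\eta'=0$ and $c=0$, we find
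\begin{equation}\label{eq:z}
z\ge|Z|-\delta|E| .
\end{equation}

Fix one of the finitely many sets $Z$ satisfying \eqref{eq:z}. In echelon form, the equations $b_{nj}=0$ on $Z$ express $z$ of the coordinates through preceding ones. For $(n,j)\notin Z$, the equation $|F_{nj}|=|H_{nj}|$ confines $a_{nj}$ to a set of real dimension at most one that is determined by $b_{nj}$. Indeed, in the isotropic case the equation reads $\re(a_{nj}\overline{b_{nj}})=0$ with $b_{nj}\ne0$, and it defines a line. In the other case the coefficient of $|a_{nj}|^2$ is a non-zero multiple of $|\beta_B|^2-|\alpha_B|^2$, so we get a circle, a point or the empty set.

At most $z$ of these $N|E|-|Z|$ coordinates are among the $z$ coordinates already determined. Going through the coordinates in order, we conclude that the points belonging to $Z$ form a set of codimension at least
$$
2z+\big(N|E|-|Z|-z\big)\ge(N-\delta)|E|
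$$
in $\mathcal Y$. By \eqref{eq:VB}, the variables $(\eta,\eta')$ have real dimension at most $(N-2\delta)|E|$. The projection to $\cA_{R'}^N$ thus has codimension at least $\delta|E|\ge\delta\,t_R/32$.
\end{proof}

\subsection{Growth of ranks}

Put $\Phi_R(x,y)=s_R(x,y)\,t_R(x,y)$. This function is lower semicontinuous, and
\begin{equation}\label{eq:trivial}
\Phi_R(x,y)\le2R^4 .
\end{equation}
From $R$ to $R'$ this upper bound grows by the factor $20^4<2^{18}$. We show that for generic $c$ the function $\Phi$ has to grow faster.

\begin{proposition}\label{prop:growth}
For all $c\in\cA_{R'}^N$ outside a nowhere dense set, the following holds. If $(x,y,c)$ is admissible and $s_R(x,y)\ge32\ell R$, then
$$
\Phi_{R'}(x,y)\ge2^{18}\,\Phi_R(x,y).
$$
\end{proposition}

\begin{proof}
Let $D$ be the real dimension of $\cA_{R'}^N$. Let $k,k'$ be integers with $k\ge32\ell R$ and $k'<2^{20}k$. Then $1024\,k'<\delta k/32$. Consider the following two semialgebraic sets:
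\begin{itemize}
\item the degenerate pairs $(w,c)$ with $r_R(w)=k$ and $r_{R'}(w)=k'$;
\item the admissible triples $(x,y,c)$ with $t_R(x,y)=k$ and $t_{R'}(x,y)=k'$ such that no $(x-\omega y,c)$ is degenerate.
\end{itemize}
By Lemma \ref{lem:dimension}, the arrays range over a set of dimension at most $1024\,k'$. By Lemmas \ref{lem:degenerate} and \ref{lem:nondegenerate}, the fibers have dimension at most $D-\delta k/32$. So both sets have dimension less than $D$. We exclude their projections to $\cA_{R'}^N$ for the finitely many relevant $k,k'$.

Let $c$ be any other tuple, and let $(x,y)$ be as in the statement. Write $s,t,r$ for the ranks at scale $R$ and $s',t',r'$ for those at scale $R'$. If no $(x-\omega y,c)$ is degenerate, then $t'\ge2^{20}t$. Since $s'\ge s$, we are done in this case.

Otherwise $(w,c)$ is degenerate for some $w=x-\omega y$. As $r(w)\ge s\ge32\ell R$, we get
$$
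t'\ge r'(w)\ge2^{20}r(w)\ge2^{20}s .
$$
If $r(w)\ge t/4$, then $t'\ge2^{18}t$, and we are done again. Suppose that $r(w)<t/4$. For $w^*=x-\omega^*y$ with $\omega^*\ne\omega$, both $x$ and $y$ are combinations of $w$ and $w^*$. Hence $r(w)+r(w^*)\ge t/2$, and so $r'(w^*)\ge t/4$. It follows that $s'\ge\min(2^{20}s,t/4)$. If $s'\ge2^{20}s$, the claim follows from $t'\ge t$. If $s'\ge t/4$, it follows from $t'\ge2^{20}s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:above}}

Let $p=\lfloor\nu\rfloor+1$. If $N\ge4\nu+10^{11}$, then
\begin{equation}\label{eq:N}
N-2\delta\ge4p+1 .
\end{equation}

\textbf{Step a) Reduction to a compact class.} Let $\gamma$ range over a countable subset of $\Sw\setminus\{0\}$ that is dense in $\lt$, and let $\tau\in\{1,\frac12,\frac13,\dots\}$. The sets
$$
\cK_{\gamma,\tau}=\big\{(f,h):\|f\|_2,\|h\|_2\le1,\ \big||\langle\gamma,f\rangle|-|\langle\gamma,h\rangle|\big|\ge\tau\big\}
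$$
are weakly compact. Their union consists exactly of the pairs in the unit ball with $f\not\sim h$. So $(\bg,\Lambda)$ does phase retrieval if and only if none of these countably many sets contains an indistinguishable pair. By Lemma \ref{lem:open}, each of these conditions is open in $\mathcal X^N$. In view of Baire's theorem, it suffices to fix $\cK=\cK_{\gamma,\tau}$ and a non-empty open set $\mathcal U\subseteq\mathcal X^N$, and to find $\bg\in\mathcal U$ with no indistinguishable pair in $\cK$.

\textbf{Step b) The unperturbed windows.} Since $\nu/p<1$, there is a real smooth function $\theta$, supported in an interval of length one, with $\sum_{k\in\Z}\theta(t-k\nu/p)^2=1$. Put $\theta_i=\theta(\cdot-i\nu/p)$. As in \cite{DGM}, expansion in Fourier series gives
$$
g=\sum_{i=1}^p\sum_{n\in\Z^2}\langle g,\pi_n\theta_i\rangle\,\pi_n\theta_i,\qquad g\in\Sw .
$$
The series converges in $\Sw$, because the coefficients decay rapidly. Hence $\mathcal U$ contains a tuple $\bg^0$ whose entries are finite combinations of the functions $\pi_k\theta_i$, say with $|k_1|,|k_2|\le\kappa$. For each $\ell$-square $B$ define
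$$
V_B=\big\{(\langle\pi_ng_j^0,f\rangle)_{(n,j)\in B\times[N]}:f\in\lt\big\}.
$$
The vectors $\pi_ng_j^0$ with $n\in B$ lie in the span of $p(\ell+2\kappa)^2$ functions. So for a large enough $\ell$, which we now fix, we have $\dim V_B\le(p+\frac14)\ell^2$. Together with \eqref{eq:N} this gives \eqref{eq:VB}.

\textbf{Step c) The perturbation.} For $c\in\cA^N$ let $\bg^c$ be the tuple with entries $g_j^0+c_j\gamma$. To a pair $(f,h)\in\cK$ we attach the arrays
$$
x(n)=\langle\pi_n\gamma,f\rangle,\qquad y(n)=\langle\pi_n\gamma,h\rangle .
$$
Then
$$
\langle\pi_ng_j^c,f\rangle=\langle\pi_ng_j^0,f\rangle+x(e_nc_j),
$$
and likewise for $h$ and $y$. Thus, if $c\in\cA_{R'}^N$ and $(f,h)$ is indistinguishable for $\bg^c$, the triple $(x,y,c)$ is admissible. The spaces $V_B$ are the same for all $R$ and $c$.

For $\omega\in\T$, the array $w=x-\omega y$ satisfies $|w(0)|\ge\tau$, and $\|w\|_2$ is bounded in terms of $\gamma$ and $\nu$. By Lemma \ref{lem:lower} there is $R_0\ge\ell$ such that
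\begin{equation}\label{eq:start}
s_R(x,y)\ge32\ell R\qquad\text{for all }R\ge R_0\text{ and all }(f,h)\in\cK .
\end{equation}

\textbf{Step d) Iteration over scales.} Let $R_i=20^iR_0$. We construct $c^{(i)}\in\cA_{R_i}^N$ with $\bg^{c^{(i)}}\in\mathcal U$ such that every pair in $\cK$ that is indistinguishable for $\bg^{c^{(i)}}$ satisfies
\begin{equation}\label{eq:induction}
\Phi_{R_i}(x,y)\ge2^{18i}.
\end{equation}
For $i=0$ we take $c^{(0)}=0$ and use \eqref{eq:start}.

Suppose that $c^{(i)}$ has been found. The entries of $x$ and $y$ depend weakly continuously on $(f,h)$, and $\Phi_{R_i}$ is lower semicontinuous and integer-valued. So the pairs in $\cK$ that violate \eqref{eq:induction} form a weakly compact set. It contains no indistinguishable pair for $\bg^{c^{(i)}}$. By Lemma \ref{lem:open}, the same is true for $\bg^c$ whenever $c\in\cA_{R_{i+1}}^N$ is close enough to $c^{(i)}$. Choose such a $c=c^{(i+1)}$ with $\bg^c\in\mathcal U$, lying outside the nowhere dense set of Proposition \ref{prop:growth} for $R=R_i$. By \eqref{eq:start} and that proposition, every pair in $\cK$ that is indistinguishable for $\bg^{c^{(i+1)}}$ satisfies
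$$
\Phi_{R_{i+1}}(x,y)\ge2^{18}\,\Phi_{R_i}(x,y)\ge2^{18(i+1)} .
$$
This completes the construction.

Since $2^{18}>20^4$, there is an index $i$ with $2^{18i}>2R_i^4$. For this $i$, the bound \eqref{eq:trivial} shows that no pair satisfies \eqref{eq:induction}. Hence $\bg^{c^{(i)}}\in\mathcal U$ has no indistinguishable pair in $\cK$.\qed

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
The upper bound is Theorem \ref{thm:above}. A residual subset of $\Sw^N$ is dense. So the lower bound follows from Theorem \ref{thm:below} for $N\ge2$, and from \cite{GL} for $N=1$.
\end{proof}

\end{document}
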